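# An Upper Bound on the Critical Density for Kaon Condensation in Dense Stellar Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical density for $K^-$ condensation has so far been estimated in truncated chiral expansions and in models, with results ranging from $2\rho_0$ to no condensation at all. We bound it from above in QCD, using the stability of the ground state, current algebra and the operator product expansion. In matter without strangeness, the lowest energy $\omega_K$ in the S-wave $K^-$ channel obeys $\omega_K^3(\rho_n+2\rho_p)\lesssim0.07\ \mathrm{GeV^3\,fm^{-3}}$, whatever the sigma term, the $\Lambda(1405)$ and the nuclear correlations may be. For hyperon-free matter with a linear potential symmetry energy this gives $\rho_c\lesssim8\rho_0$. The bound falls to $5.8\rho_0$ if the sigma term keeps half its free value, and to $4.4\rho_0$ if it keeps all of it. We also identify a scalar partner of the kaon mode. If the baryon forces are SU(3) symmetric, it makes nucleonic matter unstable by $3.7\rho_0$, however strongly hyperons are repelled.

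## 1. Motivation

Kaplan and Nelson [1] found that kaons should condense at a few times the nuclear matter density $\rho_0$. Lee and Rho [2], reporting work done with Brown and Min, carried the calculation to two loops in medium and obtained $2\lesssim\rho_c/\rho_0\lesssim4$. Their result rests on a truncated expansion, an off-shell continuation of the $KN$ amplitude, and four-Fermi couplings fitted to kaonic atoms. It does not limit how far the omitted many-body effects can raise the kaon energy. Later work suggested that these effects might remove the transition altogether.

The purpose of this paper is to supply such a limit. We use no kaon-nucleon amplitude and make no expansion in the density. Our main result is that in strangeness-free matter the threshold $\omega_K$ of the zero-momentum $K^-$ channel satisfies

$$
\omega_K^3\,(\rho_n+2\rho_p)\lesssim 0.07\ \mathrm{GeV^3\,fm^{-3}}. \tag{1}
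$$

Electrons turn into kaons once their chemical potential $\mu$ reaches $\omega_K$, so (1) bounds the critical density. Information on the in-medium sigma term $\Sigma$ sharpens the bound. For the middle one of the three symmetry energies used in [2], we find

$$
\rho_c/\rho_0\lesssim
\begin{cases}
8.1 & \text{for any }\Sigma,\\
5.8 & \text{for }\Sigma\ge150\ \mathrm{MeV},\\
4.4 & \text{for }\Sigma\ge300\ \mathrm{MeV}.
\end{cases} \tag{2}
$$

The mechanism is simple. Current algebra requires the $K^-$ strength to exceed the $K^+$ strength by $\rho_n+2\rho_p$. The third energy moment of the strength is set at short distances by the strange quark mass, and hardly changes with density. The growing strength must therefore move to low energy.

The spectral inequalities behind (1) and (2) are exact. The numbers have the status of a QCD sum rule: they use a truncated operator product expansion (OPE), whose remainder we estimate but do not bound mathematically.

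## 2. Strangeness in Massive Neutron Stars

### 2.1 *Where Do the Estimates Stand?*

Two-solar-mass pulsars [3] have excluded the maximum mass near $1.5M_\odot$ [4] that motivated [2]. The question now is whether such stars can avoid strangeness entirely. Repulsive three-body forces may keep hyperons out [5].

For kaons, Pandharipande, Pethick and Thorsson [6] showed that correlations raise the threshold, possibly beyond stellar densities. Waas, Rho and Weise [7] found a shift in the same direction, and most microscopic models now disfavor condensation [8]. On the other hand, the recent chiral mean-field study of Wang *et al.* [9] finds onsets between $2\rho_0$ and $8\rho_0$, depending on couplings and composition. All of these are estimates within a model. We know of no earlier upper bound derived from QCD.

### 2.2 *Earlier Sum Rules*

Several of our tools are known. In-medium sum rules for the chiral charges were derived by Lutz, Steiner and Weise, by Cohen and Broniowski, and by Broniowski and Hiller [10]. The last two papers used them to establish soft modes at vanishing quark mass. Energy-weighted sum rules have served to test model kaon propagators [11], and the OPE [12] has been used to estimate in-medium kaon masses [13].

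Bounding an excitation energy by spectral moments goes back to Feynman [14]. Lellouch, de Rafael and Taron [15] applied moment inequalities to the vacuum kaon channel to bound $m_s$ from below.

What we add is the sign condition that beta equilibrium imposes on the in-medium spectrum, together with its combination with the second and third moments. This produces a finite bound at physical quark masses, from which the unknown condensates can be eliminated.

## 3. Chiral Charges in Dense Matter

### 3.1 *Stability of the Ground State*

Consider uniform, cold, neutrino-free matter in a volume $\mathcal V$. Electromagnetism enters only through charge neutrality. The ground state $|0\rangle$ minimizes $H-\sum_f\mu_fN_f$, where $H$ is the QCD Hamiltonian and $\mu_s=\mu_d=\mu_u+\mu$. The lepton density is

$$
\rho_\ell=\frac{\mu^3+(\mu^2-m_\mu^2)^{3/2}}{3\pi^2}. \tag{3}
$$

The net quark densities obey $n_u+n_d+n_s=3\rho$ and $2n_u-n_d-n_s=3\rho_\ell$. Hence

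$$
n\equiv n_u-n_s=\rho+\rho_\ell-n_s. \tag{4}
$$

We call the matter *normal* if $n_s=0$. For nucleons this means $n=\rho_n+2\rho_p$.

Introduce the charges

$$
Q_A=\int d^3x\,s^\dagger\gamma_5u,\qquad Q_V=\int d^3x\,s^\dagger u .
$$

The first has the quantum numbers of a $K^-$ at rest, and the second is its parity partner. For either one define

$$
R(\omega)=\frac1{\mathcal V}\sum_j\Big[\,|\langle j|Q|0\rangle|^2\delta(\omega-E_j)-|\langle j|Q^\dagger|0\rangle|^2\delta(\omega+E_j)\Big], \tag{5}
$$

where $E_j$ is the eigenvalue of $H$ measured from that of $|0\rangle$. The lower edge of the first term is called $\omega_K$ for $Q_A$ and $\omega_V$ for $Q_V$.

The operator $Q$ raises $\sum_f\mu_fN_f$ by $\mu$, and $Q^\dagger$ lowers it by $\mu$. Since $|0\rangle$ is the minimizer, $E_j\ge\mu$ in the first term of (5) and $E_j\ge-\mu$ in the second. The positive part of $R$ thus lies at $\omega\ge\mu$ and the negative part at $\omega\le\mu$. It follows that

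$$
(\omega-\nu)\,R(\omega)\ge0 \tag{6}
$$

for $\nu=\mu$, and for every $\nu$ between $\mu$ and the lower edge.

Choose a mass scale $M$ and form the convergent moments

$$
I_k=\int d\omega\;\omega^k e^{-\omega^2/M^2}R(\omega). \tag{7}
$$

Multiply (6) by $(1+\lambda\omega)^2e^{-\omega^2/M^2}$ and integrate. For all real $\lambda$,

$$
(I_1-\nu I_0)+2\lambda(I_2-\nu I_1)+\lambda^2(I_3-\nu I_2)\ge0 .
$$

The coefficient of $\lambda^2$ is positive by (6). Minimizing over $\lambda$ gives

$$
\nu I_0\le I_1-\frac{(\nu I_1-I_2)^2}{I_3-\nu I_2}. \tag{8}
$$

This is exact. It does not require the kaon to be a quasiparticle. The $\Lambda(1405)$-hole states and all multiple scattering are contained in the sum (5).

### 3.2 *Current Algebra*

Only the quark mass term in $H$ fails to commute with the charges. The canonical commutators give $[Q^\dagger,Q]=N_u-N_s$ and

$$
[H,Q_A]=(m_s+m_u)\!\int\!\bar s\gamma_5u,\qquad [Q_A^\dagger,[H,Q_A]]=-(m_s+m_u)\!\int\!(\bar uu+\bar ss),
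$$

$$
[H,Q_V]=(m_s-m_u)\!\int\!\bar su,\qquad [Q_V^\dagger,[H,Q_V]]=(m_s-m_u)\!\int\!(\bar uu-\bar ss).
$$

Let $\Delta$ denote the medium value minus the vacuum value. Write $c$ for $\Delta$ of the double commutator per unit volume:

$$
c_A=-(m_s+m_u)\Delta\langle\bar uu+\bar ss\rangle\equiv-2\Sigma\rho,\qquad
c_V=(m_s-m_u)\Delta\langle\bar uu-\bar ss\rangle. \tag{9}
$$

This defines $\Sigma$ at every density. As $\rho\to0$ it becomes the $KN$ sigma term of [1,2]. That is about $0.3$ GeV if the $\pi N$ and strange sigma terms are both near 45 MeV [16].

Let $\Pi(z)=\int d\omega\,R(\omega)/(\omega-z)$. Let $\Psi(z)$ be the corresponding correlator of $[H,Q]$, whose spectral function is $\omega^2R$. The commutators above yield the Ward identity

$$
\Delta\Pi(z)=-\frac nz-\frac c{z^2}+\frac{\Delta\Psi(z)}{z^2}. \tag{10}
$$

The first two terms express the sum rules of [10].

### 3.3 *Short-Distance Counting*

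The correlator $\Psi$ carries an overall factor $m^2$, with $m=m_s\pm m_u$ in the axial and vector channels. This factor makes the remaining density dependence small. At large imaginary $z$, to lowest order in $\alpha_s$,

$$
\Delta\Psi(z)=-\frac{m^2n}{z}-\frac{\delta_4}{z^2}+\cdots, \tag{11}
$$

$$
\delta_4=m^2\,\Delta\Big\langle\frac{\alpha_s}{8\pi}G^2+\frac12m_s\bar ss\mp m_s\bar uu-2(T_u+T_s)\Big\rangle .
$$

Here $T_f$ is the $00$ component of the traceless energy-momentum tensor of flavor $f$. The upper sign refers to the axial channel.

The coefficients of the scalar operators are the vacuum ones [17]. The others follow from free-quark matrix elements. A massless $u$ quark of momentum $k$ changes $\mathcal VR$ by

$$
\frac{E+k}{2E}\,\delta(\omega-E+k)+\frac{E-k}{2E}\,\delta(\omega+E+k),\qquad E=\sqrt{k^2+m_s^2}. \tag{12}
$$

The first term is the conversion $u\to s$, and the second is Pauli blocking of a $u\bar s$ pair. The moments of order 0 to 3 are $1,\ 0,\ m_s^2,\ -2m_s^2k$. For an $s$ quark they are $-1,\ -m_s^2/E,\ -m_s^2,\ -m_s^2(2E-m_s^2/E)$. These give the $n$ and $T_f$ terms of (11). They also reproduce the coefficient $\frac12$ of $m_s\bar ss$.

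Now put $z^2=-\kappa^2$ and split $\Pi$ and $\Psi$ into even and odd parts, using $1/(\omega-z)=(\omega+z)/(\omega^2+\kappa^2)$. The Borel transform sends $1/(\omega^2+\kappa^2)$ to $e^{-\omega^2/M^2}$ and $\kappa^{-2j}$ to $M^{2-2j}/(j-1)!$. Equations (10) and (11) become

$$
\begin{aligned}
I_0&=n\,(1-m^2/M^2), & I_1&=B_1+c-\delta_4/M^2,\\
I_2&=m^2n, & I_3&=B_3+\delta_4 .
\end{aligned} \tag{13}
$$

The constants $B_1$ and $B_3$ are vacuum moments. The even vacuum moments vanish by charge conjugation.

### 3.4 *Vacuum Input*

In terms of the vacuum spectral density $\varrho(s)$ of the current divergence,

$$
B_1=\int\frac{ds}{s}\,\varrho(s)e^{-s/M^2},\qquad B_3=\int ds\,\varrho(s)e^{-s/M^2}.
$$

In the axial channel we use the spectrum of [17,18] in its narrow-width form. It consists of poles $f_i^2M_i^4\,\delta(s-M_i^2)$ for the kaon, $K(1460)$ and $K(1830)$, and the perturbative continuum above $4.5\ \mathrm{GeV^2}$. We take $f_i=155.7$, $22.9\sqrt2$ and $14.5\sqrt2$ MeV. At $M=1$ GeV the four contributions are

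$$
\begin{aligned}
B_1&=0.603+0.034+0.006+0.001=0.644\ \mathrm{GeV\,fm^{-3}},\\
B_3&=0.147+0.074+0.021+0.005=0.247\ \mathrm{GeV^3\,fm^{-3}}.
\end{aligned} \tag{14}
$$

For the QCD parameters we take $m_s=93.5$ MeV and $m_u=2.2$ MeV at 2 GeV, and $\alpha_s(m_\tau)=0.315$ [16]. At $M^2=2,\ \frac43,\ 1\ \mathrm{GeV^2}$ these run to $\alpha_s=0.363,\ 0.422,\ 0.481$ and $m_s=105,\ 115,\ 124$ MeV. In the axial channel $m^2=0.0162\ \mathrm{GeV^2}$ at $M=1$ GeV.

### 3.5 *Neglected Terms*

With (14), the OPE is needed only for the change from vacuum to medium. We estimate the omitted terms at $\rho\approx7\rho_0$ and $M=1$ GeV.

The twist-two part dominates $\delta_4$. The total traceless $T^{00}$ is $\frac34(\epsilon+P)\approx1.8\ \mathrm{GeV\,fm^{-3}}$, where $\epsilon$ and $P$ are the energy density and pressure. The $u$ and $s$ quarks carry roughly 30% of it. Hence $\delta_4\approx-0.02\ \mathrm{GeV^3\,fm^{-3}}$, which is 8% of $B_3$.

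Dimension-six terms are about 2% of $B_3$ in vacuum [17]. They should remain at the level of several percent, because $3\rho$ is comparable to the vacuum $|\langle\bar qq\rangle|$.

Direct instantons are not part of the OPE. The vacuum OPE gives $B_3\approx0.20\ \mathrm{GeV^3\,fm^{-3}}$, which leaves about 20% of (14) for them.

We set $\delta_4=0$ in the central values. To gauge the error we make three adverse changes together: we raise $I_3$ by 30%, raise $I_1$ by $0.05\ \mathrm{GeV\,fm^{-3}}$, and double the $m^2n$ terms to allow for radiative corrections. The density bounds of Section 4 then increase by less than 20%.

## 4. Kaon Condensation

### 4.1 *Kaon Energy and Critical Densities*

Equation (8) at $\nu=\omega_K$ is the all-orders counterpart of the kaon dispersion relation. At tree order that relation is

$$
\omega^2+\frac{n}{2f^2}\,\omega-M_*^2=0,\qquad M_*^2=M_K^2-\frac{\Sigma\rho}{f^2}, \tag{15}
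$$

with roots $\omega_-$ and $-\omega_+$. The corresponding spectrum is

$$
\omega^2R=\frac{2f^2M_*^4}{\omega_++\omega_-}\,\big[\delta(\omega-\omega_-)-\delta(\omega+\omega_+)\big].
$$

For $M\to\infty$ its moments are $n,\ 2f^2M_*^2,\ 0,\ 2f^2M_*^4$. Equality in (8) then reproduces (15). So (8) cannot be improved using these four moments alone.

Suppose normal matter violates (8) at $\nu=\mu$. Then it is not the ground state. We disregard a $K^+$-like level below $-\mu$, since matter repels the $K^+$; such a level would be a strangeness instability too. There is then a state with the quantum numbers of a $K^-$ at rest and energy below $\mu$.

An unbound hyperon-hole pair can lie below $\mu$ only if the hyperon threshold has already been passed. In hyperon-free matter, the setting of [2,5,6], the state is a bound boson and condenses. The density $\rho_*$ at which (8) first fails therefore satisfies $\rho_c\le\rho_*$.

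To compare with [2], we use the same symmetry energies [19]. With $u=\rho/\rho_0$, $\rho_0=0.16\ \mathrm{fm^{-3}}$ and proton fraction $x$,

$$
\mu=4(1-2x)S(u),\qquad x\rho=\rho_\ell,\qquad S(u)=\big[13u^{2/3}+17F(u)\big]\ \mathrm{MeV}. \tag{16}
$$

The right side of (8) increases with $I_1$ as long as $2\mu^2I_1<I_3+\mu I_2$. This holds for $I_1\le B_1$ and $\mu<0.43$ GeV. A lower limit $\Sigma\ge\Sigma_0\ge0$ thus allows us to insert $I_1=B_1-2\Sigma_0\rho$. Equality in (8), together with (16), gives the rows of Table 1 that have a lower limit on $\Sigma$.

Each entry can be checked by substitution. Take $F=u$, $\Sigma_0=0$ and $\mu=335$ MeV. Equations (3) and (16) give $\rho_\ell=0.307\ \mathrm{fm^{-3}}$, $u=7.37$ and $n=1.486\ \mathrm{fm^{-3}}$. Both sides of (8) are then $0.490\ \mathrm{GeV\,fm^{-3}}$.

**Table 1.** Upper bound $\rho_*/\rho_0$, with $\mu$ in MeV at that density in parentheses. The last row is the estimate of [2] for its preferred couplings.

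| Channel | Condition | $F=2u^2/(1+u)$ | $F=u$ | $F=\sqrt u$ |
|---|---|---|---|---|
| $K^-$ | any $\Sigma$ (Sec. 4.2) | 7.2 (358) | 8.1 (349) | 11.0 (327) |
| $K^-$ | $\Sigma\ge0$ | 6.6 (346) | 7.4 (335) | 9.4 (306) |
| $K^-$ | $\Sigma\ge150$ MeV | 5.3 (315) | 5.8 (299) | 6.6 (262) |
| $K^-$ | $\Sigma\ge300$ MeV | 4.2 (281) | 4.4 (262) | 4.7 (226) |
| either parity | $\sigma\ge0$ (Sec. 4.3) | 5.4 (315) | 6.0 (304) | 7.4 (276) |
| scalar | SU(3) forces (Sec. 5) | 3.0 (237) | 3.7 (239) | 5.6 (244) |
| $K^-$ | two-loop estimate [2] | 2.98 | 3.43 | 4.28 |

The row $\Sigma\ge300$ MeV keeps the free sigma term, as the impulse approximation does. Under that condition, loops and correlations of any order cannot push $\rho_c$ much beyond the upper end of the range found in [2]. The dependence on $F(u)$, the largest uncertainty there, nearly disappears. The condition is a strong one, however, since it would drive $\langle\bar uu\rangle$ through zero. The row $\Sigma\ge150$ MeV corresponds roughly to a light condensate that has just melted.

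### 4.2 *Eliminating the Sigma Term*

The choice $\lambda=1/2\nu$ removes $I_1$ altogether, because

$$
(\omega-\nu)(\omega+2\nu)^2=\omega^3+3\nu\omega^2-4\nu^3
$$

has no linear term. Equation (6) therefore implies the exact inequality

$$
4\,\omega_K^3\,I_0\le I_3+3\,\omega_K I_2. \tag{17}
$$

Inserting (13) and (14), with $\omega_K$ in GeV and $n$ in $\mathrm{fm^{-3}}$, we get

$$
n\,\big(3.935\,\omega_K^3-0.0486\,\omega_K\big)\le0.247. \tag{18}
$$

This is the bound (1). Setting $\omega_K=\mu$ gives the first row of Table 1 and completes (2). A large sigma term lowers the critical density, but it is not needed for a critical density to exist.

Equation (18) also gives a limit that involves no symmetry energy. Normal matter with $x\le\frac12$ has $n\ge3\rho_\ell$. By (3) and (18), its electron chemical potential cannot exceed about $0.38$ GeV.

Two checks bear on the truncation. First, the whole tower of $u$-quark operators can be summed using (12). To order $m_s^2$, a quark with $2k=y$ contributes $-4\nu^3+m_s^2h(y)$ to $\mathcal V(I_3+3\nu I_2-4\nu^3I_0)$, where

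$$
h(y)=(3\nu-y)e^{-y^2/M^2}+4\nu^3\,\frac{1-e^{-y^2/M^2}}{y^2}\le3\nu+\frac{4\nu^3}{M^2}.
$$

The last expression is exactly what (18) retains. For any momentum distribution of the $u$ quarks, the omitted terms of this tower would strengthen the bound.

Second, we can move to $M^2=2\ \mathrm{GeV^2}$, where instanton effects are small [17], and take $B_3=0.44\ \mathrm{GeV^3\,fm^{-3}}$ from the OPE itself. No hadronic spectrum is then used. The bound weakens but survives, with $\rho_*\approx10\rho_0$ for $F=u$.

### 4.3 *The Scalar Partner*

A small $\Sigma$ means that $\langle\bar uu\rangle$ resists melting. By (9), this lowers the first moment of the vector channel. We can exploit this by applying (8) at $\nu=\mu$ to $\bar R=\frac12(R_A+R_V)$, which also satisfies (6). Its commutator term is

$$
\bar c=-\Delta\langle m_s\bar ss+m_u\bar uu\rangle\equiv-\sigma\rho. \tag{19}
$$

The large term $m_s\langle\bar uu\rangle$ has cancelled. So have the single-instanton contributions, which have opposite signs in the two channels [20]. For a free nucleon $\sigma\approx60$ MeV. We assume only that $\sigma\ge0$ in the medium.

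The vacuum moment $\bar B_3$ follows from the series of [17], with $a=\alpha_s/\pi$:

$$
\bar B_3=\frac{3m_s^2M^4}{8\pi^2}\Big[1+4.82a+22.0a^2+53.1a^3-\frac{2m_s^2}{M^2}\big(1+7.64a+55a^2\big)\Big]. \tag{20}
$$

At $M^2=2,\ \frac43,\ 1\ \mathrm{GeV^2}$ this equals $0.414,\ 0.244,\ 0.179\ \mathrm{GeV^3\,fm^{-3}}$.

For $\bar B_1$ we start at $M^2=2\ \mathrm{GeV^2}$, where the spectrum of Section 3.4 gives $B_1=0.83\ \mathrm{GeV\,fm^{-3}}$. Half the difference of the two vacuum double commutators gives

$$
B_1-\bar B_1\simeq-m_s\langle\bar uu\rangle-m_u\langle\bar ss\rangle=0.28\ \mathrm{GeV\,fm^{-3}}.
$$

Here we used the lattice condensates $-(283\ \mathrm{MeV})^3$ and $-(290\ \mathrm{MeV})^3$ at 2 GeV [21]. A positive perturbative term proportional to $m_sm_u$ has been dropped, which weakens the bound.

Next we integrate $\partial\bar B_1/\partial(M^{-2})=-\bar B_3$ by Simpson's rule. At $M=1$ GeV,

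$$
\bar B_1=0.55-0.13=0.42\ \mathrm{GeV\,fm^{-3}},\qquad \bar B_3=0.18\ \mathrm{GeV^3\,fm^{-3}}. \tag{21}
$$

These values give the fifth row of Table 1. For $F=u$, one of the two channels is unstable by $6\rho_0$, whether or not the light condensate melts.

## 5. V-Spin Waves in Baryonic Matter

The scalar mode can also be studied without the OPE. Consider octet baryons with their physical masses and

$$
H=\sum_i\sqrt{p_i^2+m_i^2}+U_0+U_1 .
$$

The interaction $U_0$ is SU(3) invariant and otherwise arbitrary, with hard cores and many-body forces allowed. The term $U_1$ is the symmetry-breaking part of the forces.

For a nucleonic ground state $Q_V^\dagger|0\rangle=0$, since no octet baryon has positive strangeness. The charge $Q_V$ takes $n\to\Sigma^-$ with weight 1, $p\to\Sigma^0$ with weight $\frac12$, and $p\to\Lambda$ with weight $\frac32$. It leaves momenta unchanged and commutes with $U_0$.

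For each transition $\sqrt{p^2+m_Y^2}-\sqrt{p^2+m_N^2}\le m_Y-m_N$. The weighted mass differences are 257.9 MeV per neutron and 393.3 MeV per proton. The lower edge $\omega_V$ cannot exceed the mean energy of $Q_V|0\rangle$, so stability requires

$$
\mu\le\omega_V\le\frac{257.9\,(1-x)+393.3\,x}{1+x}\ \mathrm{MeV}+\delta_U,\qquad
\delta_U=\frac{\langle[Q_V^\dagger,[U_1,Q_V]]\rangle}{n\mathcal V}. \tag{22}
$$

This is exact for this Hamiltonian. For $U_1=0$ it limits $\mu$ to about 240 MeV. Together with (16) it gives the sixth row of Table 1.

The state $Q_V|0\rangle$ is a coherent superposition of hyperon-hole pairs. It is a charged counterpart of the strangeness analog state of Kerman and Lipkin [22], and its isospin version appears in [10]. Like a spin wave in a ferromagnet, it stays low when the particle-hole continuum is pushed up.

This is seen most clearly in neutron matter with two-body forces. There $Q_V|0\rangle$ is symmetric in flavor, and each pair contains the $\Sigma^-$ with probability $2/N$. Thus

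$$
\delta_U=\frac2N\Big\langle\sum_{i<j}\big(v^{\Sigma n}_{ij}-v^{nn}_{ij}\big)\Big\rangle ,
$$

where $v^{\Sigma n}$ acts only in the flavor-symmetric channel. The ${}^3S_1$ force, the usual source of $\Sigma^-$ repulsion [8], is flavor antisymmetric and drops out. Checking single-hyperon thresholds therefore does not establish that matter is free of strangeness.

The value of $\delta_U$ at high density is not known and could be tens of MeV. For that reason the sixth row of Table 1 is conditional. The bounds of Section 4 make no use of SU(3) symmetry of the forces.

## 6. Discussion

We have replaced a finite-order estimate of the critical density by an upper bound that holds to all orders in the nuclear many-body problem. Correlations can delay kaon condensation, as found in [6,7], but (8) and (17) limit the delay. Any proposed strangeness-free equation of state can be tested against these inequalities from its curve $\mu(\rho)$ alone.

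The result has three limitations. It is one-sided, so it neither confirms nor excludes an onset as low as $2\rho_0$. The bound with no condition on $\Sigma$ lies at or above the central densities of the heaviest stars, so it is the conditional rows of Table 1 that reach into stellar cores. Finally, if hyperons appear first, (8) still holds with $n=n_u-n_s$, but the smaller $n$ and $\mu$ may then satisfy it without a condensate. In that case Table 1 bounds the onset of strangeness.

The vacuum moments are determined by Euclidean two-point functions and could be fixed by lattice QCD. Together with the radiative corrections to (11), this would remove much of the remaining uncertainty.
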